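\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\allowdisplaybreaks

\begin{document}

\title[An epidemic model with non-symmetric kernels]{A nonlocal epidemic model with free boundaries and non-symmetric kernels: dichotomy, trichotomy and sharp criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the long-time dynamics of the nonlocal epidemic model with free boundaries of Wang and Du, with no symmetry or moment assumption on its three kernels. When the basic reproduction number exceeds one, the spreading-vanishing dichotomy holds exactly when the two linear spreading speeds have opposite signs. In every other case, the critical one included, one front stays bounded and a trichotomy holds: the epidemic vanishes, or it survives in an expanding region that is carried downstream, or it forms a localised pulse behind the other front. The last alternative occurs for exactly one value of the expansion coefficient. The proof of this sharpness rests on a new comparison between a solution and large translates of a smaller one.
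\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the effect of biased dispersal on an epidemic whose range is bounded by two moving fronts. The underlying kinetics are those of Capasso and Paveri-Fontana \cite{CP},
\begin{equation}\label{ode}
u'=-a_{11}u+a_{12}v,\qquad v'=-a_{22}v+G(u),
\end{equation}
where $u$ and $v$ are the densities of infectious agents and infective humans, the $a_{ij}$ are positive constants, and
\begin{itemize}
\item[(G)] $G\in C^1([0,\infty))$, $G(0)=0$, $G'>0$, and $G(z)/z$ is strictly decreasing with limit less than $a_{11}a_{22}/a_{12}$ as $z\to\infty$.
\end{itemize}
Put $R_0=a_{12}G'(0)/(a_{11}a_{22})$. If $R_0>1$, then \eqref{ode} has a unique positive equilibrium $U^*=(u^*,v^*)$, which attracts all positive solutions.

Building on the nonlocal free boundary problem of Cao, Du, Li and Li \cite{CDLL}, Wang and Du \cite{WD} studied the following spatial version of \eqref{ode}:
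\begin{equation}\label{P}
\begin{cases}
u_t=d_1J_1*u-(d_1+a_{11})u+a_{12}K*v,& g(t)<x<h(t),\\
v_t=d_2J_2*v-(d_2+a_{22})v+G(u),& g(t)<x<h(t),\\
u=v=0,& x\notin(g(t),h(t)),\\
\displaystyle h'=\mu\int_g^h\!\!\int_h^\infty\big[J_1(y-x)u(x,t)+\rho J_2(y-x)v(x,t)\big]dy\,dx,\\[3mm]
\displaystyle g'=-\mu\int_g^h\!\!\int_{-\infty}^g\big[J_1(y-x)u(x,t)+\rho J_2(y-x)v(x,t)\big]dy\,dx,\\[2mm]
h(0)=-g(0)=h_0,\quad (u,v)(\cdot,0)=U_0.
\end{cases}
\end{equation}
Here $d_1,d_2,\mu,h_0>0$, $\rho\ge0$, and $*$ is convolution in $x$. Both components of $U_0$ are continuous, positive in $(-h_0,h_0)$ and zero elsewhere. We assume only that
\begin{itemize}
\item[(J)] each of $J_1,J_2,K$ is continuous, bounded and nonnegative, is positive at $0$, and has integral $1$.
\end{itemize}
In \cite{WD} the three kernels are also required to be even. Without that requirement the order of the arguments matters: a jump from $x$ to $y$ has density $J_i(y-x)$, and the boundary conditions are written accordingly.

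Write $U=(u,v)$, $|U|=|u|+|v|$, and let $g_\infty,h_\infty$ be the limits of the fronts as $t\to\infty$. \emph{Vanishing} means that $h_\infty-g_\infty<\infty$ and $U\to0$ uniformly. \emph{Spreading} means that $h_\infty=-g_\infty=\infty$ and $U\to U^*$ locally uniformly. The main result of \cite{WD} is that for even kernels one of the two always occurs, with sharp criteria in terms of $R_0$, $h_0$ and $\mu$. The speed of the fronts was then studied in \cite{WD2,DNW}, and a variant with another boundary law in \cite{CDLW}.

Evenness excludes transport by rivers, sewers or prevailing winds. For the Cauchy problem, Xu, Li and Ruan \cite{XLR} showed that asymmetry can change the signs of the spreading speeds of such an epidemic. With free boundaries, the closest work is Du's treatment \cite{Du} of the scalar KPP equation with a ``weakly non-symmetric'' kernel, where the two linear speeds have opposite signs and the dichotomy persists; see \cite{DFN} for the associated eigenvalue problem. (The notes \cite{Du} also refer to preprints on non-symmetric kernels, which we have not been able to consult.) Dichotomies are also given in \cite{Ch} for a small advection term and in \cite{BV} for an SIS model with asymmetric kernels. For \emph{local} diffusion, Gu, Lou and Zhou \cite{GLZ} found that stronger advection leads to a trichotomy of vanishing, transition and virtual spreading. We borrow their terminology. Their analysis uses the zero number of solutions of scalar parabolic equations, which is available neither for nonlocal operators nor for systems.

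To state our results, let $\hat J(\lambda)=\int J(z)e^{\lambda z}dz$, let $k_i=d_i+a_{ii}$, and let $\Lambda_\beta(\lambda)$ be the largest eigenvalue of
\[
A_\beta(\lambda)=\begin{pmatrix}d_1\hat J_1(\lambda)-k_1&a_{12}\hat K(\lambda)\\ \beta&d_2\hat J_2(\lambda)-k_2\end{pmatrix},\qquad\beta>0,
\]
with $\Lambda_\beta(\lambda)=\infty$ if an entry is infinite. We omit the index when $\beta=G'(0)$. For $R_0>1$ the linear spreading speeds are
\[
c^-=\sup_{\lambda<0}\frac{\Lambda(\lambda)}\lambda,\qquad c^+=\inf_{\lambda>0}\frac{\Lambda(\lambda)}\lambda,\qquad -\infty\le c^-<c^+\le\infty .
\]
Thus either $c^-<0<c^+$, or $c^-\ge0$, or $c^+\le0$. The reflection $x\mapsto-x$ turns the third case into the second. Conditions (G) and (J) are assumed throughout.

\begin{theorem}[Global existence and uniqueness]\label{T1}
Problem \eqref{P} has a unique solution for all $t>0$. It satisfies $u,v>0$ in $(g(t),h(t))$ and $h'>0>g'$. On bounded time intervals it depends continuously on $\mu$ in the supremum norm.
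\end{theorem}

\begin{theorem}[Dichotomy and criteria]\label{T2}
\
\begin{itemize}
\item[(i)] If $R_0\le1$, every solution vanishes.
\item[(ii)] Let $R_0>1$ and $c^-<0<c^+$. Then every solution vanishes or spreads. There is $l^*>0$, independent of $U_0$, $h_0$ and $\mu$, such that spreading occurs if $h_0\ge l^*$. If $h_0<l^*$, there is $\mu^*\in(0,\infty)$ such that vanishing occurs for $\mu\le\mu^*$ and spreading for $\mu>\mu^*$.
\end{itemize}
\end{theorem}

\begin{theorem}[Trichotomy]\label{T3}
Let $R_0>1$ and $c:=c^-\ge0$. Then $g_\infty>-\infty$, and $U(\cdot,t)\to0$ uniformly on $(-\infty,x_1]$ for every $x_1$ and on $(-\infty,st]$ for every $s<c$. Exactly one of the following holds.
\begin{itemize}
\item[(i)] \textbf{Vanishing.}
\item[(ii)] \textbf{Transition:} $h_\infty=\infty$, $h(t)/t\to c$, and there are $C,\lambda>0$ with
\[
|U(x,t)|\le Ce^{-\lambda(h(t)-x)}\quad\text{for all }x\in\R,\ t\ge0 .
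\]
\item[(iii)] \textbf{Virtual spreading:} $h(t)/t\to c_\mu\in(c,c^+]$, and $U\to U^*$ uniformly for $s_1t\le x\le s_2t$ whenever $c<s_1<s_2<c_\mu$. The speed $c_\mu$, defined in \eqref{cmu}, does not depend on the initial data.
\end{itemize}
\end{theorem}

\begin{theorem}[Sharp criteria for the trichotomy]\label{T4}
In the setting of Theorem \ref{T3} there is $\mu_c\in[0,\infty)$, independent of the initial data, with the following properties.
\begin{itemize}
\item[(i)] If $\mu\le\mu_c$, every solution vanishes. If $\mu>\mu_c$, some solutions spread virtually. Moreover, $\mu_c>0$ if and only if $c>0$ and $\int_0^\infty z\,[J_1(z)+\rho J_2(z)]\,dz<\infty$.
\item[(ii)] For all initial data there is $\mu^*\in(\mu_c,\infty)$ such that vanishing occurs for $\mu<\mu^*$, transition for $\mu=\mu^*$, and virtual spreading for $\mu>\mu^*$.
\item[(iii)] Fix $\mu$. If the solution with initial value $V_0$ does not vanish, then every solution with $U_0\ge V_0$, $U_0\not\equiv V_0$, spreads virtually.
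\end{itemize}
\end{theorem}

For even kernels $\Lambda$ is even and convex, so Theorem \ref{T2} contains the dichotomy and the criteria of \cite{WD}. Theorem \ref{T3} shows that its condition $c^-<0<c^+$ cannot be weakened. Outside this range there is no critical length, and the threshold value $\mu^*$ no longer belongs to the vanishing alternative.

A small bias is enough to leave the range of Theorem \ref{T2}. If the kernels have compact support and means $m_1,m_2,m_K$, then at $R_0=1$
\[
\Lambda(0)=0,\qquad (a_{11}+a_{22})\Lambda'(0)=a_{22}d_1m_1+a_{11}d_2m_2+a_{11}a_{22}m_K .
\]
Whenever the last expression is positive, $c^->0$ for all $R_0$ slightly above $1$. This happens, for instance, if $J_1,J_2$ are even and $m_K>0$. We do not determine the limiting profile of the transition solution; in \cite{GLZ} it is a travelling pulse when $c>0$.

Section 2 contains comparison results and a local lower bound. Section 3 treats fixed and uniformly moving intervals, and Section 4 proves Theorem \ref{T2}. Theorems \ref{T3} and \ref{T4} are proved in Section 5, where Lemma \ref{shift} and Proposition \ref{key} take the place of the zero number argument. The proof of Theorem \ref{T1} is given in Section 6.

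\section{Some basic results}

Inequalities, suprema and positive parts of vectors are taken componentwise, $\gg$ means strict inequality in both components, and $\one=(1,1)$. Put
\[
\cB[U]=\big(d_1J_1*u+a_{12}K*v,\ d_2J_2*v+G(u)\big),\qquad \cF[U]=\cB[U]-(k_1u,k_2v).
\]
Let $\cL_\beta$ be the linear operator obtained from $\cF$ on replacing $G(u)$ by $\beta u$, and let $\cL=\cL_{G'(0)}$. By (G) we have $0<G'(z)\le G(z)/z\le G'(0)$. So for $U\ge0$,
\begin{equation}\label{sub}
\cF[U]\le\cL U,\qquad \cF[\theta U]\ge\theta\cF[U]\ \ (0<\theta\le1),\qquad \cF[\theta U]\le\theta\cF[U]\ \ (\theta\ge1).
\end{equation}
Fix a constant vector $M\ge U_0$ with $\cF[M]\le0$, and with $M\ge U^*$ if $R_0>1$. Then $0\le U\le M$ for every $\mu$. For functions with values between $0$ and $M$,
\begin{equation}\label{mv}
\cF[U]-\cF[V]=\cL_{\beta}(U-V),\qquad \beta_0:=\min_{[0,M_1]}G'\le\beta(x,t)\le G'(0).
\end{equation}
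With $P_i(z)=\int_z^\infty J_i$, the equation for $h$ reads $h'=\mu\Phi(U,h)$, where
\[
\Phi(U,b)=\int_{-\infty}^b\big[P_1(b-x)u(x)+\rho P_2(b-x)v(x)\big]dx .
\]
Fix $r\in(0,h_0]$ and $j>0$ such that $d_1J_1,d_2J_2,K\ge j$ on $[-r,r]$. Then
\begin{equation}\label{p0}
P_1\ge p_0:=jr/(4d_1)\quad\text{on }[0,3r/4].
\end{equation}
The letter $C$ denotes positive constants that may change from line to line.

Let $\Omega=\{(x,t):t_0\le t\le t_1,\ a(t)<x<b(t)\}$, where $a,b$ are continuous and monotone; $a\equiv-\infty$ is allowed. All functions below are locally absolutely continuous in $t$ inside $\Omega$. An \emph{upper solution} in $\Omega$ is a function $Z\ge0$ on $\R\times[t_0,t_1]$ with $Z_t\ge\cF[Z]$ in $\Omega$. A \emph{lower solution} is a bounded function $W\ge0$ with $W_t\le\cF[W]$ in $\Omega$, which is zero outside $\Omega$ and starts from $0$ at points $x$ that enter $\Omega$ after time $t_0$. A \emph{solution} is both. For bounded $\Omega$ it is obtained from its initial value by Picard iteration.

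\begin{lemma}\label{cp}
If $W$ and $Z$ are lower and upper solutions in $\Omega$ and $W\le Z$ at $t=t_0$, then $W\le Z$. The same holds with $\cL_\beta$ in place of $\cF$.
\end{lemma}

\begin{proof}
Let $\omega(t)=\sup_{x,i}(W_i-Z_i)_+$. In $\Omega$ we have $\partial_t(W_i-Z_i)\le-k_i(W_i-Z_i)+C\omega$. Hence $\omega(t)\le C\int_{t_0}^t\omega$, and $\omega\equiv0$.
\end{proof}

In particular, comparison with \eqref{ode} gives
\begin{equation}\label{limsup}
\limsup_{t\to\infty}\,\sup_xU(x,t)\le U^*\quad\text{if }R_0>1 .
\end{equation}

\begin{lemma}\label{loc}
For $\tau>0$ and $R\ge r$ there are $\kappa,C>0$ with the following property. Let $I$ be an interval with $r\le|I|\le R$, and let $e\ge0$. Let $D$ be bounded with $D\ge-e\one$ on $\R\times[t,t+\tau]$, and suppose that $D_t\ge\cL_\beta D$ in $I\times[t,t+\tau]$, where $\beta_0\le\beta(x,t)\le G'(0)$. Then
\[
D(x,s)\ge\Big(\kappa\int_I|D_+(y,t)|\,dy-Ce\Big)\one\quad\text{for }x\in I,\ s\in[t+\tau/2,t+\tau].
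\]
\end{lemma}

\begin{proof}
First let $e=0$. Let $B$ be the positive operator $\cL_{\beta_0}+\operatorname{diag}(k_1,k_2)$ restricted to $I$. Iterating the variation of constants formula gives
\[
D(\cdot,s)\ge \exp\{-(k_1+k_2)\tau\}\,\frac{(s-t)^n}{n!}\,B^nD(\cdot,t)\quad\text{on }I .
\]
Each convolution in $B$ spreads positivity over a distance $r$, and the two components feed each other. So for a large $n$ depending only on $R/r$, every entry of $B^n$ has a kernel on $I\times I$ bounded below by a positive constant independent of $I$. For $e>0$, apply this case to $D+e\exp\{C(s-t)\}\one$ with $C$ large.
\end{proof}

Let $(V,\tilde g,\tilde h)$ and $(U,g,h)$ solve \eqref{P} with coefficients $\tilde\mu$, $\mu$ and initial values $V_0$, $U_0$. By translation invariance the initial intervals need not be centred at $0$. We call the pair \emph{ordered} if $\tilde\mu\le\mu$ and $V_0\le U_0$, and \emph{strictly ordered} if also $(\tilde\mu,V_0)\ne(\mu,U_0)$.

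\begin{lemma}\label{fb}
\
\begin{itemize}
\item[(i)] Let $W$ be a lower solution in $\Omega$ with $a\ge g$ and $b'<\mu\Phi(W,b)$. If $W\le U$ and $b<h$ at $t_0$, the same holds afterwards.
\item[(ii)] Let $Z$ be an upper solution in $\{x<b(t)\}$ with $b'\ge\mu\Phi(Z,b)>0$. If $U\le Z$ and $h<b$ at $t_0$, then $h\le b$ afterwards.
\item[(iii)] An ordered pair satisfies $V\le U$ and $g\le\tilde g<\tilde h\le h$. For a strictly ordered pair there is $\eta_0>0$ such that
\begin{equation}\label{eta0}
h(t)\ge\tilde h(t)+\eta_0,\qquad U(x+b,t)\ge V(x,t)\quad(x\in\R,\ t\ge1,\ 0\le b\le\eta_0).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) At a first time with $b=h$, Lemma \ref{cp} gives $W\le U$. Hence $h'>b'$ at that time, which is impossible.

(ii) The same argument applies to the solution that starts from $U(\cdot,t_0)$ with a coefficient $\mu'<\mu$. Let $\mu'\uparrow\mu$.

(iii) If $\tilde\mu<\mu$, the fronts are strictly ordered for small $t>0$, and they cannot meet later, as in (i). The case $\tilde\mu=\mu$ follows by continuity.

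For a strictly ordered pair, $U-V$ is not identically zero on $(\tilde g,\tilde h)$ for small $t>0$. By \eqref{mv} and Lemma \ref{loc}, $U\gg V$ on $(\tilde g,\tilde h)$ for all $t>0$, which again excludes contact of the fronts. So $U(\cdot,1)\gg V(\cdot,1)$ on the compact interval $[\tilde g(1),\tilde h(1)]$. Therefore $U(\cdot+b,1)\ge V(\cdot,1)$ for all small $b\ge0$. Apply the first assertion from time $1$.
\end{proof}

\begin{lemma}\label{front}
For each solution and each $R\ge r$ there is $C$ such that, for all $t\ge0$,
\[
\int_{h(t)-R}^{h(t)}|U(x,t)|\,dx\le C\,[h(t+1)-h(t)],\qquad \int_{g(t)}^{g(t)+R}|U(x,t)|\,dx\le C\,[g(t)-g(t+1)].
\]
If $g_\infty>-\infty$, then for every $x_1$ we have $U\to0$ uniformly on $(-\infty,x_1]$ and
\begin{equation}\label{left}
\int_0^\infty\!\!\int_{-\infty}^{x_1}|U|\,dx\,dt<\infty .
\end{equation}
In particular, $h_\infty-g_\infty<\infty$ implies vanishing.
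\end{lemma}

\begin{proof}
If $h(t+1)-h(t)\ge r/4$, the first estimate follows from $U\le M$. Otherwise apply Lemma \ref{loc} on $I=(\max\{g(t),h(t)-R\},h(t))$. With \eqref{p0} it gives $h'(s)\ge\mu p_0\frac r4\kappa\int_I|U(\cdot,t)|$ for $s\in[t+\frac12,t+1]$, and we integrate in $s$. The estimate at $g$ is proved in the same way.

If $g_\infty>-\infty$, the estimate at $g$ yields \eqref{left}, and also $\int_{-\infty}^{x_1}|U(\cdot,t)|\to0$ for every $x_1$. As $U$ is bounded, the three convolutions in \eqref{P} tend to $0$ uniformly on each half-line $x\le x_1$. By the equations, so does $u$, and then $v$.
\end{proof}

The next lemma adapts the argument for large $\mu$ in \cite{WD}.

\begin{lemma}\label{large}
For fixed initial data, the front $h_\mu$ with coefficient $\mu$ satisfies $h_\mu(1)\to\infty$ as $\mu\to\infty$.
\end{lemma}

\begin{proof}
Suppose that the monotone limit $H(t)=\lim_\mu h_\mu(t)$ is finite at $t=1$. Choose $0<t_1<t_2\le1$ with $H(t_2)-H(t_1)<r/4$, and $\mu_1$ with $b:=h_{\mu_1}(t_1)>H(t_1)-r/4$. For $\mu\ge\mu_1$ and $t\in[t_1,t_2]$ we have $b\le h_\mu(t)\le b+r/2$. Hence $h_\mu'(t)\ge\mu p_0\int_{b-r/4}^bu_{\mu_1}(x,t)\,dx$. This is incompatible with $h_\mu(t_2)-h_\mu(t_1)\le r/2$ when $\mu$ is large.
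\end{proof}

\section{The corresponding problems with prescribed boundaries}

In this section $R_0>1$, that is, $\Lambda(0)>0$.

\subsection{The linearised problem}
The function $\Lambda$ is lower semicontinuous by Fatou's lemma, and $\Lambda(\lambda)/|\lambda|\to\infty$ as $|\lambda|\to\infty$ because $J_1(0)>0$. It is convex by Kingman's theorem \cite{Ki}, which says that a nonnegative matrix with log-convex entries has a log-convex spectral radius. Consequently the extrema defining $c^\pm$ are attained when finite, $c^-<c^+$, and
\begin{equation}\label{pos}
\Lambda(\lambda)>s\lambda\quad\text{for all }\lambda\in\R\text{ and }s\in(c^-,c^+).
\end{equation}
If $\Lambda_\beta(\lambda)<\infty$, let $\mathbf z$ and $\chi$ be positive right and left eigenvectors of $A_\beta(\lambda)$. Then
\begin{equation}\label{exp}
\cL_\beta(e^{-\lambda x}\mathbf z)=\Lambda_\beta(\lambda)e^{-\lambda x}\mathbf z,\qquad \cL_\beta^*(e^{\lambda x}\chi)=\Lambda_\beta(\lambda)e^{\lambda x}\chi ,
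\end{equation}
where $\cL_\beta^*$ is the formal adjoint. The following construction with complex exponents goes back to Diekmann \cite{Di} and Weinberger \cite{We}.

\begin{lemma}\label{bump}
For each $s\in(c^-,c^+)$ there are $\gamma,\varepsilon_0>0$ and a Lipschitz function $W\not\equiv0$ with compact support such that $0\le W\le\one$, $\varepsilon_0\one\le U^*$, and
\[
\varepsilon(\gamma W-sW')\le\cF[\varepsilon W]\quad\text{a.e., for }0<\varepsilon\le\varepsilon_0 .
\]
Thus $\varepsilon e^{\gamma t}W(x-st)$ is a lower solution as long as $\varepsilon e^{\gamma t}\le\varepsilon_0$.
\end{lemma}

\begin{proof}
Cut the kernels off outside $[-n,n]$, and replace $G'(0)$ by $G'(0)-1/n$. Call the resulting objects $\cL^n$, $A^n$, $\Lambda^n$. Then $\Lambda^n\uparrow\Lambda$. The compact sets $\{\lambda:\Lambda^n(\lambda)\le s\lambda\}$ decrease, and their intersection is empty by \eqref{pos}. So for some $n$ the function $f(\lambda)=\Lambda^n(\lambda)-s\lambda$ has a positive minimum, at $\lambda_0$ say.

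Near $\lambda_0$, both $f$ and the eigenvector $\mathbf z=(\Lambda^n-A^n_{22},A^n_{21})$ are holomorphic. Since $f$ is not constant, $f'$ changes sign at $\lambda_0$. Also $\omega^{-1}\operatorname{Im}f(\lambda+i\omega)\to f'(\lambda)$ as $\omega\downarrow0$. By the intermediate value theorem there are points $\zeta=\lambda+i\omega$ with $\omega>0$, arbitrarily close to $\lambda_0$, at which $\gamma:=f(\zeta)$ is real and positive.

The function $w(y)=\operatorname{Re}(e^{-\zeta y}\mathbf z(\zeta))$ solves $\gamma w-sw'=\cL^nw$. Its components are $|\mathbf z_i|e^{-\lambda y}\cos(\omega y-\vartheta_i)$, and we may assume that $|\vartheta_i|<\pi/8$ and $n\omega<3\pi/8$. Let $W=w_+$ for $|\omega y|<\pi$, and $W=0$ elsewhere. If $W_i(y)>0$, then $|\omega y|<5\pi/8$, so $W\ge w$ on $[y-n,y+n]$. Hence $\gamma W_i-sW_i'\le(\cL^nW)_i$ at such points. Where $W_i=0$, this inequality holds a.e.\ trivially. Finally, normalise $W$ and note that $\cL^n(\varepsilon W)\le\cF[\varepsilon W]$ for small $\varepsilon$.
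\end{proof}

On $C([-l,l])^2$, with functions extended by zero, define
\[
\cK_l\Theta=\Theta+\big(k_1^{-1}(\cL\Theta)_1,\ k_2^{-1}(\cL\Theta)_2\big).
\]
This operator is positive, its square is compact, and a power of it is strongly positive. By the Krein--Rutman theorem its spectral radius $\cR(l)$ is a simple eigenvalue with an eigenfunction $\Theta_l\gg0$. Thus
\begin{equation}\label{eig}
\cL\Theta_l=(\cR(l)-1)\operatorname{diag}(k_1,k_2)\,\Theta_l\quad\text{on }[-l,l].
\end{equation}

\begin{lemma}\label{Rl}
The function $\cR$ is continuous and strictly increasing, and $\cR(0+)=0$. If $c^-<0<c^+$, there is a unique $l^*$ with $\cR(l^*)=1$. If $c^-\ge0$, then $\cR(l)<1$ for all $l$.
\end{lemma}

\begin{proof}
Let $0\le\Theta\not\equiv0$. Pairing with the positive eigenfunctional of the adjoint shows that $\cK_l\Theta\le\alpha\Theta$ implies $\cR(l)\le\alpha$, and that $\cK_l\Theta\ge\alpha\Theta$ implies $\cR(l)\ge\alpha$. The conclusions are strict unless $\cK_l\Theta=\alpha\Theta$.

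Taking for $\Theta$ the restriction of $\Theta_{l'}$ with $l'>l$ gives strict monotonicity. After rescaling to $[-1,1]$, $\cK_l$ is norm continuous in $l$, and $\|\cK_l^2\|\to0$ as $l\to0$. This gives continuity and $\cR(0+)=0$.

If $c^-<0<c^+$, Lemma \ref{bump} with $s=0$ gives $\cL W\ge\gamma W$, so $\cR(l)>1$ for large $l$. If $c^-\ge0$, then $\Lambda(\lambda)\le0$ for some $\lambda<0$. The test function $e^{-\lambda x}\mathbf z$ then gives $\cR(l)\le1$ for all $l$, and strict monotonicity gives $\cR(l)<1$.
\end{proof}

\begin{lemma}\label{small}
Suppose that $\cR(l)<1$ and $d>0$. There is $\eta>0$ such that vanishing occurs whenever, at some time $t_0$,
\[
h(t_0)-g(t_0)\le2l-2d\quad\text{and}\quad\mu\|U(\cdot,t_0)\|_\infty\le\eta .
\]
\end{lemma}

\begin{proof}
Translate so that $h(t_0)=-g(t_0)$. By \eqref{eig} there is $\sigma>0$ such that $U\le C\|U(\cdot,t_0)\|_\infty e^{-\sigma(t-t_0)}\Theta_l$ while both fronts lie in $[-l,l]$. During this time each front moves by at most $C\eta$, which is less than $d$ for small $\eta$.
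\end{proof}

\subsection{Moving intervals and semi-waves}
Assume now that $c^+>0$, and put $c=\max\{c^-,0\}$. We construct semi-waves, in the sense of Du, Li and Zhou \cite{DLZ}, as limits of solutions in moving intervals.

Fix $s\in(c^-,c^+)$ with $s\ge0$, and take $W,\gamma,\varepsilon_0$ from Lemma \ref{bump}. For large $L$, let $W_L$ be the supremum of all translates of $W$ that are supported in $[-L+1,-1]$. Let $S_L(y,t)$, with $y=x-st$, be the solution in the \emph{window} $-L<y<0$ with initial value $\varepsilon_0W_L$. It is continuous in the window.

\begin{lemma}\label{win}
\
\begin{itemize}
\item[(i)] If $Z$ is an upper solution in the window and $Z(\cdot,0)\ge\varepsilon\one$ on $[-L+1,-1]$, with $0<\varepsilon\le\varepsilon_0$, then $Z(y+st,t)\ge S_L(y,t-t_\varepsilon)$ for $t\ge t_\varepsilon:=\gamma^{-1}\log(\varepsilon_0/\varepsilon)$.
\item[(ii)] $S_L$ is nondecreasing in $t$ and in $L$. Its limit $\varphi_s$ as $t,L\to\infty$ is nonincreasing, satisfies $\varphi_s\gg0$ on $(-\infty,0)$, and has $\varphi_s(-\infty)=U^*$. If $s>0$, then $-s\varphi_s'=\cF[\varphi_s]$ on $(-\infty,0)$ and $\varphi_s(0-)=0$.
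\item[(iii)] $\varphi_s\ge\varphi_{s'}$ if $c<s<s'<c^+$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Compare $Z$ with each translate of $\varepsilon e^{\gamma t}W(x-st)$ up to time $t_\varepsilon$, and with $S_L$ afterwards.

(ii) Comparison gives $\varepsilon_0W_L\le S_L(\cdot,t)\le U^*$, and hence monotonicity in $t$. It also gives $S_L(y,t)\le S_{L+a}(y,t)$ and $S_L(y+a,t)\le S_{L+a}(y,t)$ for $a\ge0$. So the limit exists and is nonincreasing. Passing to the limit in the variation of constants formula, we obtain
\begin{equation}\label{ie}
(\varphi_s)_i(y)=\int_0^{|y|/s}e^{-k_i\tau}\cB_i[\varphi_s](y+s\tau)\,d\tau\quad(y<0),
\end{equation}
where $|y|/s=\infty$ if $s=0$. Thus $\varphi_s(-\infty)$ is a nonzero equilibrium of \eqref{ode}, so it equals $U^*$. The remaining assertions follow from \eqref{ie} and $J_i(0)>0$.

(iii) As $\varphi_s'\le0$, the function $\varphi_s(x-s't)$ is an upper solution in every window of speed $s'$. Apply (i).
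\end{proof}

\begin{lemma}\label{launch}
Let $s$ be as above, $\theta\in(0,1)$ and $\ell>0$. There is $y_0$, and for every large $L$ there is $C_0$ independent of $\mu$, with the following property. Suppose that $I=(x_0-L,x_0)\subset(g(t_0),h(t_0))$, and let $m=\int_I|U(\cdot,t_0)|$. If
\[
\tau\ge\gamma^{-1}\log(C_0/m)\quad\text{and}\quad h(t_0+1+\sigma)\ge x_0+s\sigma\ \text{ for }0\le\sigma\le\tau,
\]
then $U(x,t_0+1+\tau)\ge\theta U^*$ for $|x-x_0-s\tau-y_0|\le\ell$.
\end{lemma}

\begin{proof}
Choose $y_0$ with $\varphi_s\gg\theta U^*$ on $[y_0-\ell,y_0+\ell]$. By monotone convergence and compactness, $S_L(\cdot,T)\ge\theta U^*$ on this interval for all large $L$ and $T$. Lemma \ref{loc} gives $U(\cdot,t_0+1)\ge\kappa m\one$ on $I$, where we may assume $\kappa L|M|\le\varepsilon_0$. The window that starts from $I$ at time $t_0+1$ stays between the fronts for a time $\tau$. Apply Lemma \ref{win}(i), with $C_0=\varepsilon_0e^{\gamma T}/\kappa$.
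\end{proof}

The flux $\Psi(s)=\Phi(\varphi_s,0)\in(0,\infty]$ is nonincreasing on $(c,c^+)$. Define
\begin{equation}\label{cmu}
c_\mu=\sup\{s\in(c,c^+):\mu\Psi(s)>s\},\qquad \mu_c=c/\Psi(c+),
\end{equation}
with $c_\mu=c$ if the set is empty. Then $c_\mu>c$ if and only if $\mu>\mu_c$. Since $\varphi_s\le U^*=\varphi_s(-\infty)$, we have $\Psi(c+)<\infty$ exactly when $P_1+\rho P_2$ is integrable on $(0,\infty)$. This proves the last assertion of Theorem \ref{T4}(i).

We say that $U$ has a \emph{$(\theta,\ell)$-plateau} if, at some time, $U\ge\theta U^*$ on a closed interval of length $\ell$.

\begin{proposition}\label{speed}
\
\begin{itemize}
\item[(i)] Every solution satisfies $\limsup_{t\to\infty}h(t)/t\le c_\mu$.
\item[(ii)] For each $\mu_1>\mu_c$ there are $\theta\in(0,1)$ and $\ell>0$ with the following property. If $\mu\ge\mu_1$ and $U$ has a $(\theta,\ell)$-plateau, then $h(t)/t\to c_\mu$, and $U\to U^*$ uniformly on $[s_1t,s_2t]$ whenever $c<s_1<s_2<c_\mu$.
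\end{itemize}
\end{proposition}

\begin{proof}
(i) Suppose first that $c_\mu<c^+$, and take $s\in(c_\mu,c^+)$ and $\eta>0$. Put $b(t)=(1+2\eta)st+R$ and $Z=(1+\eta)\varphi_s(x-b(t))$. By \eqref{sub}, $Z$ is an upper solution in $\{x<b(t)\}$, and $b'>\mu\Phi(Z,b)$. By \eqref{limsup}, $U\le Z$ at some time if $R$ is large. So $h\le b$ afterwards. Let $\eta\downarrow0$ and $s\downarrow c_\mu$.

If $c_\mu=c^+<\infty$, choose $\lambda>0$ with $\Lambda(\lambda)=c^+\lambda$. By \eqref{exp}, $|U|\le Ce^{-\lambda(x-c^+t)}$. As $\hat J_i(\lambda)<\infty$, it follows that $h'\le Ce^{-\lambda(h-c^+t)}$, and so $h\le c^+t+C$.

(ii) Choose $s_0\in(c,c^+)$ with $\mu_1\Psi(s_0)>s_0$. For windows of speed $s_0$, choose $\theta,L,T$ such that $\theta\mu_1\Phi(S_L(\cdot,T),0)>s_0$, and let $\ell=L$. Suppose that $U(\cdot,t_0)\ge\theta U^*$ on $[x_0-L,x_0]$, and put $X(t)=x_0+s_0(t-t_0)$. Lemma \ref{fb}(i) applies to $\theta S_L(x-X(t),T+t-t_0)$. It gives, for $t\ge t_0$,
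\[
h(t)>X(t),\qquad\int_{X(t)-L}^{X(t)}|U(x,t)|\,dx\ge m_0>0 .
\]

Let $c<s<s_1<s_2<s_0$ and $\theta'\in(0,1)$. Apply Lemma \ref{launch} with speed $s$, starting from the point $X(t')$ at time $t'$. We get $U(x,t)\ge\theta'U^*$ at $x=X(t')+s(t-t'-1)+y_0$, provided that $t'$ and $t-t'$ are both large. For large $t$, every $x\in[s_1t,s_2t]$ has this form. With \eqref{limsup} we conclude that $U\to U^*$ uniformly on $[s_1t,s_2t]$.

In particular $U$ has a $(\theta',\ell')$-plateau for all $\theta'<1$ and $\ell'>0$. So the argument can be repeated with $\mu_1=\mu$ and any $s_0\in(c,c_\mu)$. Together with (i), this proves the claim.
\end{proof}

\section{Spreading-vanishing dichotomy and criteria}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) Integrate the equations over $(g,h)$. The diffusion terms contribute minus the outward fluxes. Moreover $\int_g^hK*v\le\int_g^hv$, and $a_{12}G(u)/a_{22}\le a_{11}u$ because $R_0\le1$. Hence
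\[
\frac d{dt}\int_g^h\Big(u+\frac{a_{12}}{a_{22}}v\Big)dx\le-C^{-1}(h'-g').
\]
So $h-g$ is bounded, and Lemma \ref{front} gives vanishing.

(ii) Take $l^*$ from Lemma \ref{Rl}. If $h-g\le2l^*$ for all $t$, vanishing occurs. Otherwise, at some time, $(g,h)$ contains a closed interval $I$ of length $2l>2l^*$. By \eqref{eig}, a small multiple of a translate of $\Theta_l$ is a stationary lower solution in $I$. So $\int_I|U|$ stays away from $0$. By Lemma \ref{front}, neither front can then be bounded. Lemma \ref{launch} with $s=0$ and $x_0=-y_0$, together with \eqref{limsup}, gives $U\to U^*$ locally uniformly.

Thus spreading occurs if and only if $h-g>2l^*$ at some time. In particular it occurs if $h_0\ge l^*$. Now let $h_0<l^*$. The set of $\mu$ for which spreading occurs is open by Theorem \ref{T1}, increasing by Lemma \ref{fb}, and nonempty by Lemma \ref{large}. By Lemma \ref{small} it contains no small $\mu$. So it has the form $(\mu^*,\infty)$ with $0<\mu^*<\infty$.
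\end{proof}

In the spreading case Proposition \ref{speed} also gives $h(t)/t\to c_\mu\in(0,c^+]$, and by reflection the corresponding statement for $g$.

\section{The trichotomy and its sharp criteria}

In this section $R_0>1$ and $c=c^-\ge0$. Fix $\nu>0$ with $\Lambda(-\nu)=-c\nu$. By \eqref{sub} and \eqref{exp}, every solution satisfies
\begin{equation}\label{Z}
U\le Z:=Ce^{\nu(x-ct)}\mathbf z,\qquad\text{where } Z_t=\cL Z .
\end{equation}
We write $m(t)=\int|U(x,t)|\,dx$, so that $h'\le Cm$.

\begin{lemma}\label{gb}
Every solution has $g_\infty>-\infty$. If $h_\infty=\infty$, then $h(t)\ge ct-C$.
\end{lemma}

\begin{proof}
Let $\chi$ be a positive left eigenvector of $A(-\nu)$, and $E(t)=\int e^{-\nu x}\chi\cdot U\,dx$. Outside $(g,h)$ we have $\cL U\ge0$. Hence, by \eqref{exp},
\[
E'\le\int_\R e^{-\nu x}\chi\cdot\cL U\,dx-\int_{-\infty}^ge^{-\nu x}\chi\cdot\cL U\,dx\le-c\nu E-C^{-1}e^{-\nu g}|g'| .
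\]
So $e^{-\nu g}|g'|$ is integrable, and $g$ is bounded.

The second claim is trivial if $c=0$. If $c>0$, then \eqref{Z} gives $e^{-\nu h}h'\le Ce^{-\nu ct}$. Integrating over $(t,\infty)$, we obtain $e^{-\nu h(t)}\le Ce^{-\nu ct}$.
\end{proof}

\subsection{Thin solutions}
Call a solution \emph{thin} if, for some $\theta\in(0,1)$ and $\ell>0$, it has no $(\theta,\ell)$-plateau.

\begin{lemma}\label{thin}
Let $U$ be thin with $h_\infty=\infty$. There are $\lambda,C>0$ and $x_1\in\R$ such that
\begin{itemize}
\item[(i)] $|U(x,t)|\le Ce^{-2\lambda(h(t)-x)}$ and $h'\le C$;
\item[(ii)] $h(t)/t\to c$;
\item[(iii)] for all $0\le t_1\le t_2$,
\[
\int_{t_1}^{t_2}\Big(m(t)+\int_{x_1}^{\infty}e^{\lambda(h(t)-x)}|U|\,dx\Big)dt\le C\,[h(t_2)-h(t_1)+1].
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix $s\in(c,c^+)$, and take $L$ from Lemma \ref{launch} for the pair $(\theta,\ell)$ in the definition of thinness. Let $(x_0-L,x_0)\subset(g(t),h(t))$. Since $h$ increases, the hypothesis on $h$ in that lemma holds with $\tau=(h(t)-x_0)/s$. As no plateau forms, the integral of $|U(\cdot,t)|$ over this interval is at most $C_0e^{-\gamma(h(t)-x_0)/s}$. Summing over such intervals and using $U\le M$, we get
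\[
\int_{-\infty}^{h(t)-d}|U(x,t)|\,dx\le Ce^{-\gamma d/s}\quad(d\ge0).
\]
In particular $m$ and $h'$ are bounded.

Split each convolution in \eqref{P} at the midpoint between $x$ and $h(t)$. The left part is controlled by the last estimate and the boundedness of the kernels. The right part is controlled by $U\le M$ and the finiteness of $\hat J_i(-\nu)$ and $\hat K(-\nu)$. So for small $\lambda>0$ all three convolutions are at most $Ce^{-2\lambda(h(t)-x)}$. Take $\lambda$ so small that also $2\lambda\sup h'<\min\{k_1,k_2\}$. The variation of constants formula then gives the stated bound, first for $u$ and then for $v$.

(ii) By Lemma \ref{gb} it suffices to show that $h(t)-st$ is bounded above for each $s\in(c,c^+)$. By (i) there are $L$ and $m_0>0$ such that $h'(t)\ge s$ implies $\int_{h(t)-L}^{h(t)}|U(\cdot,t)|\ge m_0$. We may take $L$ large enough for Lemma \ref{launch}. Fix $t_1$ with $h(t_1)-g(t_1)\ge L$.

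Suppose that $h(t_2)-st_2\ge h(t_1)-st_1+Q$ for some $t_2>t_1$ and $Q>0$. Let $t_0$ minimise $h(t)-st$ on $[t_1,t_2]$. Then $t_2-t_0\ge Q/C$ and $h'(t_0)\ge s$, and $h(t_0+\sigma)\ge h(t_0)+s\sigma$ for $0\le\sigma\le t_2-t_0$. If $Q$ is large, Lemma \ref{launch} with $x_0=h(t_0)$ produces a $(\theta,\ell)$-plateau. Hence $Q$ is bounded.

(iii) Fix $\beta<G'(0)$ with $\Lambda_\beta(0)>0$. Decrease $\lambda$ so that $\lambda<\nu$ and $\alpha:=\Lambda_\beta(-\lambda)>0$. Note that $\Lambda_\beta(-\nu)\le0$. Let $\chi_1,\chi_2$ be positive left eigenvectors of $A_\beta(-\lambda)$ and $A_\beta(-\nu)$, and put
\[
\psi(x)=\big(e^{-\lambda x}\chi_1-e^{-\nu x}\chi_2\big)_+ .
\]
Scale $\chi_2$ so that $\psi=0$ for $x\le-h_0$. By \eqref{exp} we have $\cL_\beta^*\psi\ge\alpha\psi$ on $\R$. Also $\psi\le Ce^{-\lambda x}\one$, and $\psi\ge C^{-1}e^{-\lambda x}\one$ for $x\ge x_1$ if $x_1$ is large.

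By (i), the function $N(t)=e^{\lambda h}\int\psi\cdot U\,dx$ is bounded, and $G(u)\ge\beta u$ except within a fixed distance of $h$. Therefore
\[
\frac d{dt}\int\psi\cdot U\,dx\ge\int_\R\psi\cdot\cL_\beta U\,dx-\int_h^\infty\psi\cdot\cL_\beta U\,dx-Ce^{-\lambda h}m\ge\alpha\int\psi\cdot U\,dx-Ce^{-\lambda h}m .
\]
As $h'>0$, this gives $N'\ge\alpha N-Cm$. For any $R\ge r$,
\[
m\le\int_{h-R}^h|U|\,dx+Ce^{-\lambda R}N+\int_{-\infty}^{x_1}|U|\,dx ,
\]
with $C$ independent of $R$. Choose $R$ so large that the middle term is absorbed by $\alpha N$, and integrate over $[t_1,t_2]$. The other two terms are bounded by Lemma \ref{front}, \eqref{left} and $h'\le C$. This gives the required estimate for $\int N\,dt$, and then for $\int m\,dt$.
\end{proof}

\subsection{Comparison with large translates}
By \eqref{eta0}, the larger solution of a strictly ordered pair dominates small translates of the smaller one. The next lemma extends this, up to small errors, to every translate that fits behind the front. The idea is to split the translation into many small pieces and to hide them in the short jumps of the dispersal. The barrier used to control the cost is modelled on Chernoff's bound for random walks.

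\begin{lemma}\label{shift}
Let $(V,\tilde g,\tilde h)$ and $(U,g,h)$ be strictly ordered, and let $Z\ge V$ be as in \eqref{Z}. Suppose that $h\ge\tilde h+b_0$ for $t\ge t_0\ge1$, where $b_0>0$. Then for each $\theta\in(0,1)$ there is $\gamma_0>0$ such that, for all large $t$,
\[
U(x+b,t)\ge\theta V(x,t)-2e^{-\gamma_0t}Z(x,t)\quad(x\in\R,\ 0\le b\le b_0).
\]
\end{lemma}

\begin{proof}
For $|\zeta|\le r$ and a large parameter $p$, put
\[
\xi(\zeta)=r^2-\zeta^2,\qquad\varepsilon=\frac\nu{2p},\qquad w(\zeta)=1+\varepsilon\xi'(\zeta)=1-\frac{\nu\zeta}p .
\]
Then $\zeta\mapsto\zeta+\varepsilon\xi(\zeta)$ is a diffeomorphism of $[-r,r]$ with derivative $w$. As $p\to\infty$, $w^{-p}\to e^{\nu\zeta}$ uniformly, and $2r<\int_{-r}^re^{-\nu\zeta}d\zeta$. So for all large $p$,
\begin{equation}\label{gain}
\int_{-r}^re^{-\nu\zeta}w^{-p}\,d\zeta\le\int_{-r}^re^{-\nu\zeta}\,d\zeta\qquad\text{and}\qquad\varepsilon r^2\le\eta_0 .
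\end{equation}
The number $\gamma_1=j\int_{-r}^re^{-\nu\zeta}(1-e^{-\nu\xi(\zeta)/2})\,d\zeta$ is positive and independent of $p$. For $t\ge t_0$, $0\le b\le b_0$ and $\vartheta>0$, define
\begin{align*}
D(x,t;b,\vartheta)&=\vartheta V(x,t)-U(x+b,t),\\
E(x,t;b,\vartheta)&=\vartheta Z(x,t)\big[\vartheta^p+e^{pb-\gamma_1(t-t_0)}\big].
\end{align*}
We claim that $D\le E$.

This is clear if $\vartheta\ge1$ or $t=t_0$, because $V\le Z$. It is also clear if $x\notin(\tilde g(t),\tilde h(t))$. If $\vartheta<1$ and $b\le\eta_0$, it follows from \eqref{eta0}. Let $\omega(t)$ be the supremum of $(D_i-E_i)_+$ over $x,b,\vartheta,i$; it is bounded.

In the remaining case $\vartheta<1$, $b>\eta_0$, $x\in(\tilde g,\tilde h)$ and $x+b\in(g,h)$, so both equations apply. Since $\vartheta G(V_1)\le G(\vartheta V_1)$ and $0<G'\le G'(0)$,
\[
\partial_tD_1=d_1J_1*D_1-k_1D_1+a_{12}K*D_2,\qquad\partial_tD_2\le d_2J_2*D_2-k_2D_2+G'(0)(D_1)_+ .
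\]
Write $d_iJ_i$ as the sum of a nonnegative kernel and $j\,1_{[-r,r]}$. In the second part substitute $z=\zeta+\varepsilon\xi(\zeta)$ in the term containing $U$, and $z=\zeta$ in the term containing $V$. This gives the identity
\[
j\int_{-r}^rD_i(x-z,t;b,\vartheta)\,dz=j\int_{-r}^rw\,D_i\big(x-\zeta,t;\,b-\varepsilon\xi,\ \vartheta/w\big)\,d\zeta .
\]
Here $b-\varepsilon\xi\in[0,b_0]$ by \eqref{gain}. On the right we may therefore use $D_i\le E_i+\omega$. Since $Z(x-\zeta,t)=e^{-\nu\zeta}Z(x,t)$ and $p\varepsilon=\nu/2$, \eqref{gain} and the definition of $\gamma_1$ give
\begin{align*}
j\int_{-r}^rw\,E_i\big(x-\zeta,t;\,b-\varepsilon\xi,\ \vartheta/w\big)\,d\zeta
&=\vartheta Z_i\,j\int_{-r}^re^{-\nu\zeta}\big[\vartheta^pw^{-p}+e^{pb-\gamma_1(t-t_0)}e^{-\nu\xi/2}\big]d\zeta\\
&\le j\int_{-r}^rE_i(x-\zeta,t;b,\vartheta)\,d\zeta-\gamma_1\vartheta Z_ie^{pb-\gamma_1(t-t_0)} .
\end{align*}
In the other convolution terms, and in $(D_1)_+$, use $D\le E+\omega\one$ directly. On the other hand, $Z_t=\cL Z$ gives
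\[
\partial_tE=\cL E-\gamma_1\vartheta Ze^{pb-\gamma_1(t-t_0)} .
\]
Subtracting, we obtain $\partial_t(D_i-E_i)\le-k_i(D_i-E_i)+C\omega$. Integrate from $t_0$, or from the time at which $x$ enters $(\tilde g,\tilde h)$. We get $\omega(t)\le C\int_{t_0}^t\omega$, which proves the claim.

Finally, given a large $t$, use the claim with $\vartheta=\theta$ and $p=\gamma_1(t-t_0)/(2b_0)$. Then $E\le[\theta^p+e^{-\gamma_1(t-t_0)/2}]Z$, and both terms in the bracket decay exponentially in $t$.
\end{proof}

\begin{proposition}\label{key}
Let $(V,\tilde g,\tilde h)$ and $(U,g,h)$ be strictly ordered, with $\tilde h_\infty=\infty$. Then $U$ is not thin.
\end{proposition}

\begin{proof}
Suppose that $U$ is thin. Then so is $V$, and Lemma \ref{thin} applies to both, with common $\lambda$ and $x_1$. Put $\delta=h-\tilde h$ and $\tilde m(t)=\int|V(x,t)|\,dx$.

\medskip
\textbf{Step 1}: $\delta$ is bounded.

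Let $n(t)=\int_0^t\int_{x_1}^\infty|V|\,dx\,d\sigma$. By $\tilde h'\le C\tilde m$ and \eqref{left},
\[
\tilde h(t_2)-\tilde h(t_1)\le C\,[n(t_2)-n(t_1)+1].
\]
In particular $n\to\infty$. Since $V\le U$ and $V=0$ for $x\ge h-\delta$, we have $e^{\lambda\delta}n'\le\int_{x_1}^\infty e^{\lambda(h-x)}|U|\,dx$. So Lemma \ref{thin}(iii) for $U$ gives a constant $C_1$ such that
\[
\delta(t)\ge\delta(t_1)-1+\int_{t_1}^{t}\big(C_1^{-1}e^{\lambda\delta}-1\big)n'\,d\sigma\quad(t\ge t_1).
\]
Suppose that $e^{\lambda(\delta(t_1)-2)}\ge2C_1$ for some $t_1$. By continuity, $\delta\ge\delta(t_1)-1$ at all later times. Hence
\[
\delta(t)\ge Y(t):=\delta(t_1)-1+\frac1{2C_1}\int_{t_1}^te^{\lambda\delta}n'\,d\sigma .
\]
Then $e^{-\lambda Y}Y'\ge n'/(2C_1)$, so $n$ is bounded. This contradiction proves Step 1.

\medskip
\textbf{Step 2}: The excess flux is small on certain time intervals.

By \eqref{eta0} and Step 1, $a:=\liminf_{t\to\infty}\delta(t)\in[\eta_0,\infty)$. Let $\eta_1=\eta_0/2$. For a small $\eta\in(0,\min\{\eta_1,\frac12\})$, to be fixed last, put
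\[
b_0=a-\eta,\qquad\theta=1-\eta,\qquad q=\delta-b_0,\qquad D(x,t)=U(x+b_0,t)-\theta V(x,t).
\]
Then $q>0$ for large $t$, and $\liminf q=\eta$. In the rest of the proof $e(t)$ denotes nonnegative quantities that decay exponentially, at rates that may depend on $\eta$. The constants $C$, $\kappa_1$, $\kappa_2$ do not depend on $\eta$.

Since $\tilde h(t)/t\to c$, we have $Z\le e^{o(t)}\one$ for $x\le\tilde h(t)$. So Lemma \ref{shift}, used with $b=b_0$ and with $b=b_0-\eta_1$, gives for large $t$
\begin{equation}\label{Dlow}
D(x,t)\ge-e(t)\one,\qquad D(x,t)\ge\theta\,[V(x+\eta_1,t)-V(x,t)]-e(t)\one .
\end{equation}
Moreover $D\ge0$ outside $(\tilde g,\tilde h)$, an interval of length $O(t)$. Now
\[
h'\ge\tilde\mu\Phi(U,h)=\tilde\mu\theta\,\Phi(V,\tilde h+q)+\tilde\mu\,\Phi(D,\tilde h+q),
\]
and the $P_i$ are Lipschitz. With $\Gamma=\tilde\mu\Phi(D_+,\tilde h+q)$ it follows that
\begin{equation}\label{q}
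q'\ge\Gamma-\eta\tilde h'-Cq\tilde m-e(t).
\end{equation}

Choose a large $t_2$ with $q(t_2)\le2\eta$, and define $t_1$ by $\tilde h(t_2)-\tilde h(t_1)=1$. Note that $t_1\to\infty$ as $t_2\to\infty$. By Lemma \ref{thin}(iii) for $V$, $\int_{t_1}^{t_2}\tilde m\le C$. Multiply \eqref{q} by $\exp(C\int_{t_1}^t\tilde m)$ and integrate over $[t,t_2]$. For large $t_2$ we obtain
\begin{equation}\label{up}
q\le C\eta\ \text{ on }[t_1,t_2],\qquad\int_{t_1}^{t_2}\Gamma\,dt\le C\eta .
\end{equation}

\medskip
\textbf{Step 3}: The excess flux is bounded below.

As $\tilde h'$ is bounded, there is $\tau>0$ such that $\tilde h(t+\tau)-\tilde h(t)\le\min\{r/4,1/2\}$ for all $t$. For a large $R$, let
\[
I_t=(\tilde h(t)-R,\tilde h(t)),\qquad f=|V(\cdot,t)|,\qquad\tilde m_R(t)=\int_{-\infty}^{\tilde h(t)-R+\eta_1}f\,dx .
\]
By the second inequality in \eqref{Dlow}, for each $y\in I_t$,
\[
\int_{I_t}|D_+|\,dx+e(t)\ge\theta\int_{\tilde h-R}^y[f(x+\eta_1)-f(x)]\,dx\ge\theta\Big[\int_y^{y+\eta_1}f\,dx-\tilde m_R\Big].
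\]
Averaging over $y\in I_t$, we get
\[
\int_{I_t}|D_+|\,dx+e(t)\ge\theta\Big[\frac{\eta_1}R(\tilde m-\tilde m_R)-\tilde m_R\Big].
\]
We have $\int_{t_1}^{t_2-\tau}\tilde m\ge C^{-1}$, because $\tilde h$ grows by at least $1/2$ on this interval. By Lemma \ref{thin}(iii) and \eqref{left}, $\int_{t_1}^{t_2}\tilde m_R\le Ce^{-\lambda R}+o(1)$ as $t_2\to\infty$. So we can fix $R$, independently of $\eta$, such that for large $t_2$
\begin{equation}\label{k1}
\int_{t_1}^{t_2-\tau}\!\!\int_{I_t}|D_+|\,dx\,dt\ge\kappa_1>0 .
\end{equation}

For large $t$ we have $I_t\subset(\tilde g(t),\tilde h(t))$. By \eqref{sub} and \eqref{mv}, in $I_t\times[t,t+\tau]$,
\[
D_t\ge\cF[U(\cdot+b_0)]-\cF[\theta V]=\cL_\beta D .
\]
So Lemma \ref{loc} bounds $D(\cdot,t+\tau)$ from below on $I_t$. Take $\eta$ so small that \eqref{up} gives $q\le r/4$ on $[t_1,t_2]$. For $t\in[t_1,t_2-\tau]$, the interval $(\tilde h(t)-r/4,\tilde h(t))$ then lies within $3r/4$ of the point $(\tilde h+q)(t+\tau)$. By \eqref{p0},
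\[
\Gamma(t+\tau)\ge\kappa_2\int_{I_t}|D_+(x,t)|\,dx-e(t)
\]
with $\kappa_2>0$. Combining this with \eqref{up} and \eqref{k1}, and letting $t_2\to\infty$, we get $\kappa_1\kappa_2\le C\eta$. This is false for small $\eta$.
\end{proof}

\subsection{Proofs of the main results}

\begin{lemma}\label{muc}
If $0<\mu\le\mu_c$, every solution vanishes.
\end{lemma}

\begin{proof}
Here $c>0$, and $\limsup h(t)/t\le c$ by Proposition \ref{speed}(i). We first show that $U(\cdot,t_0)\ll U^*$ for some $t_0$.

Let $\beta_*=G(u^*)/u^*<G'(0)$. Since $G(u)-G(u^*)\le\beta_*(u-u^*)_+$, the function $(U-U^*)_+$ is a lower solution for $\cL_{\beta_*}$. So
\[
U-U^*\le Ce^{\nu(x-ct)-\sigma t}\one,\qquad\sigma=\Lambda(-\nu)-\Lambda_{\beta_*}(-\nu)>0 .
\]
Hence $Y=U^*-U$ satisfies $Y\ge-e^{-\sigma t/2}\one$ on $\R$ for large $t$. As $U_t\le\cF[U]$ on all of $\R$, \eqref{mv} gives $Y_t\ge\cL_\beta Y$ on $\R$. By \eqref{Z}, $Y\ge U^*/2$ for $x\le ct-C_1$, with $C_1$ a large constant.

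By Lemma \ref{loc} there is $\kappa\in(0,1)$ such that, for large $t$, a bound $Y(\cdot,t)\ge\alpha\one$ on $(-\infty,X]$ implies $Y(\cdot,t+1)\ge(\kappa\alpha-Ce^{-\sigma t/2})\one$ on $(-\infty,X+c+1]$. Applying this $n$ times from time $t-n$, we find
\[
Y(x,t)\ge\big(C^{-1}\kappa^n-Cn\,e^{-\sigma(t-n)/2}\big)\one\quad\text{for }x\le ct-C_1+n .
\]
We can choose an integer $n=o(t)$ with $ct-C_1+n\ge h(t)$. The right-hand side is then positive for large $t$, which gives the required $t_0$.

The monotone limit $\varphi_c=\lim_{s\downarrow c}\varphi_s$ solves \eqref{ie} with $s=c$. It satisfies $\varphi_c(-\infty)=U^*$ and $\mu\Phi(\varphi_c,0)=\mu\Psi(c+)\le c$. For large $R$ we have $U(x,t_0)\le\varphi_c(x-ct_0-R)$. Lemma \ref{fb}(ii) then gives $h(t)\le ct+R$. By \eqref{Z}, $|U|\le Ce^{-\nu(h-x)}$, so $U$ is thin.

Thus all solutions are thin. Apply Proposition \ref{key} to the solutions with initial values $U_0$ and $2U_0$. It shows that the first has $h_\infty<\infty$, so it vanishes by Lemmas \ref{gb} and \ref{front}.
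\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The first assertions follow from Lemma \ref{gb}, Lemma \ref{front} and \eqref{Z}. If $h_\infty<\infty$, vanishing occurs. Suppose that $h_\infty=\infty$. Then $\mu>\mu_c$ by Lemma \ref{muc}. If $U$ is thin, Lemma \ref{thin} gives transition. If it is not, Proposition \ref{speed}(ii) gives virtual spreading. The three alternatives are distinguished by the behaviour of $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Part (i) follows from Lemma \ref{muc}, from Proposition \ref{speed}(ii) applied to initial data that have a plateau, and from the remark after \eqref{cmu}. By Proposition \ref{key} and the preceding proof:
\begin{equation}\label{sharp}
\begin{gathered}
\text{if the smaller solution of a strictly ordered pair does not vanish,}\\
\text{then the larger one spreads virtually.}
\end{gathered}
\end{equation}
This contains (iii).

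For (ii), fix the initial data. Let $\Sigma_0$ and $\Sigma_1$ be the sets of $\mu>0$ for which vanishing and virtual spreading occur, respectively. Since $\cR(l)<1$ for all $l$, Lemma \ref{small} shows that $\Sigma_0$ contains all small $\mu$. It also shows that $\Sigma_0$ is open: a vanishing solution satisfies the hypotheses of that lemma strictly at a late time, and they persist for nearby $\mu$.

Next let $\mu\in\Sigma_1$, and take $(\theta,\ell)$ from Proposition \ref{speed}(ii) for some $\mu_1\in(\mu_c,\mu)$. At some time $U\gg\theta U^*$ on a closed interval of length $\ell$. This persists for nearby $\mu$, so $\Sigma_1$ is open.

To see that $\Sigma_1\ne\emptyset$, fix $\mu_1>\mu_c$, the corresponding $(\theta,\ell)$, a speed $s\in(c,c^+)$, and $L$ from Lemma \ref{launch}. By Lemma \ref{large}, for some $\mu_2\ge\mu_1$ the interval $(g(1),h(1))$ contains an interval $I=(x_0-L,x_0)$. By Lemma \ref{fb}, $\int_I|U(\cdot,1)|$ is bounded below for $\mu\ge\mu_2$. So a single $\tau$ satisfies the first condition of Lemma \ref{launch} for all these $\mu$. For large $\mu$ we have $h(1)\ge x_0+s\tau$, and a $(\theta,\ell)$-plateau forms.

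The disjoint nonempty open sets $\Sigma_0$ and $\Sigma_1$ cannot cover $(0,\infty)$. So transition occurs at some $\mu^*$, and $\mu^*>\mu_c$ by Lemma \ref{muc}. By \eqref{sharp}, $(\mu^*,\infty)\subset\Sigma_1$ and $(0,\mu^*)\subset\Sigma_0$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Let $\Phi^-(U,b)$ be the analogue of $\Phi$ for the left front. As the fronts are monotone, \eqref{P} is equivalent to
\begin{equation}\label{int}
\begin{gathered}
U_i(\cdot,t)=e^{-k_it}(U_0)_i+\int_0^te^{-k_i(t-\sigma)}1_{(g(\sigma),h(\sigma))}\,\cB_i[U(\cdot,\sigma)]\,d\sigma,\\
h(t)=h_0+\mu\int_0^t\Phi(U,h)\,d\sigma,\qquad g(t)=-h_0-\mu\int_0^t\Phi^-(U,g)\,d\sigma .
\end{gathered}
\end{equation}
Consider the continuous paths $(U,g,h):[0,T]\to L^1(\R)^2\times\R^2$ with $0\le U\le M$ and $g\le h$. The right-hand side of \eqref{int} maps this set into itself, because $\cB_i[M]\le k_iM_i$. For $0\le U\le M$, the expressions $1_{(g,h)}\cB[U]$, $\Phi(U,h)$ and $\Phi^-(U,g)$ are Lipschitz functions of $(U,g,h)\in L^1(\R)^2\times\R^2$, with values in $L^1(\R)^2$ and $\R$ respectively. So the map is a contraction for the supremum norm with weight $e^{-Ct}$, if $C$ is large. It therefore has a unique fixed point for every $T$, which depends continuously on $\mu$. Any solution of \eqref{P} lies below $M$ by Lemma \ref{cp}, and so coincides with this fixed point.

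Formula \eqref{int} defines $u$, and then $v$, at every point. By Lemma \ref{loc} they are positive in $(g,h)$, so $h'>0>g'$. Hence the time at which a point $x$ enters $(g,h)$ is continuous in $x$, and $U$ is continuous. Since $h'$ and $-g'$ are bounded below on $[0,T]$, the entry time also depends continuously on $\mu$, uniformly in $x$. As the kernels are bounded, \eqref{int} now upgrades the continuity in $\mu$ from $L^1$ to the supremum norm. \qed

\end{document}
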